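\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A sharp condition for atlas bijections]{A sharp condition for the bijections induced by a pair of atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that two dissecting atlases of a regular matroid, one of them triangulating, give a bijection from bases to circuit-cocircuit reversal classes, and that this bijection extends to a subset-orientation correspondence with a property called tiling. We replace his hypothesis by a weaker, self-dual one, and prove that the new hypothesis is necessary as well as sufficient for these conclusions to hold together. Already on $K_4$ it admits pairs in which neither atlas is triangulating. We then prove the characterization for all oriented matroids, with an explicit correspondence built from basis activities. This also extends the extension-lifting bijections of Backman, Santos, and Yuen. For real matrices, our pairs of atlases correspond to half-open decompositions of a family of tori. This answers a question of Ding, with a torus in place of a polytope.
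\end{abstract}

\maketitle

\section{Introduction}

The definitions, the statements of the results, and the comparison with earlier work are collected in this section. The proofs occupy the remaining sections.

\subsection{Overview}
A regular matroid has as many bases as circuit-cocircuit reversal classes of orientations \cite{Gio}. Its Jacobian group acts simply transitively on these classes \cite{BBY}, so a bijection between the two sets turns the set of bases into a torsor. Ding \cite{D2} found a common source for the bijections of Bernardi \cite{Ber} and of Backman, Baker, and Yuen \cite{BBY}. His input is a pair of \emph{atlases}, which encode dissections of two Lawrence polytopes. If at least one of the dissections is a triangulation, he obtains a bijection from bases to reversal classes \cite[Theorem 1.8]{D2} and a \emph{tiling} extension of it to all subsets \cite[Theorems 1.13 and 2.15]{D2}. Two arbitrary dissections do not suffice. Ding asks for a single polytope that would govern the trade-off between the two atlases \cite[Question 4]{D2}.

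Backman, Santos, and Yuen \cite{BSY} generalized the case of two triangulations to oriented matroids, as a bijection from bases to compatible orientations. They point out that their theorem does not cover dissections, for which no oriented matroid counterpart was available.

We find the exact condition behind both results, and call the pairs satisfying it \emph{jointly dissecting}. For regular matroids, it holds if and only if Ding's map is bijective and his extension is tiling (Theorem~\ref{regular}). For any oriented matroid, realizable or not, it holds if and only if an explicit extension to all subsets is tiling (Theorem~\ref{main}). For real matrices, it says that certain half-open parallelotopes decompose a torus (Theorem~\ref{torus}).

The later sections are arranged as follows.
\begin{enumerate}
\item[\ref{sec-suff}] We prove that the condition is sufficient.
\item[\ref{sec-nec}] We prove that it is necessary.
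\item[\ref{sec-reg}] We treat regular matroids and verify the new examples.
\item[\ref{sec-torus}] We prove the geometric theorem.
\end{enumerate}

\subsection{Notation and terminology: oriented matroids}
Our reference is \cite{BLSWZ}. Let $\M$ be an oriented matroid on a finite set $E$ of \emph{edges}. An \emph{arc} is an edge together with a sign. A \emph{fourientation} \cite{BH} is any set of arcs. An edge is \emph{unoriented}, \emph{one-way}, or \emph{bioriented} in it according as it has zero, one, or two arcs there.

We regard a sign vector $x\in\{+,-,0\}^E$ as a set of arcs and write $x_e$ or $x(e)$ for its entries. Its positive part, negative part, and support are $x^+$, $x^-$, and $\ul x$. An \emph{orientation} is a sign vector with support $E$. The \emph{composition} $x\circ y$ equals $x$ on $\ul x$ and $y$ elsewhere. \emph{Vectors} are compositions of signed circuits, and \emph{covectors} are compositions of signed cocircuits; both include $0$. The fundamental circuits and cocircuits of a basis $B$ are denoted by $C(B,e)$ and $C^*(B,e)$.

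A regular matroid is oriented by a totally unimodular matrix $M$. Its signed circuits are then $\{0,\pm1\}$-vectors in $V=\ker M$, and its signed cocircuits are $\{0,\pm1\}$-vectors in $V^\perp$. Reversals of signed circuits contained in an orientation generate the \emph{circuit reversal classes}. The \emph{cocircuit} and \emph{circuit-cocircuit reversal classes} are defined likewise, and $[O]$ is the circuit-cocircuit reversal class of $O$.

\subsection{Notation and terminology: atlases and tiling maps}\label{atlases}
The notions in this subsection come from \cite{D2}, where they are stated for regular matroids.

An \emph{external atlas} $\A$ assigns to each basis $B$ a fourientation $\ov B$ that is bioriented on $B$ and one-way elsewhere. An \emph{internal atlas} $\A^*$ assigns to $B$ a fourientation $\ov{B^*}$ that is one-way on $B$ and bioriented elsewhere. A pair $(\A,\A^*)$ carries the same information as the map
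\[f:\{\text{bases}\}\to\{\text{orientations}\},\qquad f(B)=\ov B\cap\ov{B^*}.\]
Given bases $B_1$ and $B_2$, we always write
\[O_i=f(B_i),\qquad F=\ov{B_1}\cap(-\ov{B_2}),\qquad G=\ov{B_1^*}\cap(-\ov{B_2^*}).\]
Thus a sign vector lies in $F$ when its nonzero entries agree with $O_1$ outside $B_1$ and with $-O_2$ outside $B_2$. It lies in $G$ when they agree with $O_1$ on $B_1$ and with $-O_2$ on $B_2$. Duality exchanges $F$ and $G$.

The atlas $\A$ is \emph{triangulating} if, for all $B_1\ne B_2$, no signed circuit is contained in $F$. It is \emph{dissecting} if, for all $B_1\neq B_2$, some signed cocircuit has no arc in $F$. For $\A^*$, replace $F$ by $G$ and exchange circuits with cocircuits.

A map $g$ from subsets of $E$ to orientations is \emph{tiling} if, whenever $S_1\ne S_2$, the orientations $g(S_1)$ and $g(S_2)$ differ on some edge of $S_1\triangle S_2$. Such a map is injective, hence bijective. Its inverse is also called tiling.

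Finally, let $\M$ be regular and put $\overline f(B)=[f(B)]$. Suppose $\overline f$ is bijective. Every orientation $P$ then arises from a unique $f(B)$ by reversing disjoint signed circuits and cocircuits \cite[Lemma 2.7]{D2}. The union $U$ of these circuits and the union $W$ of these cocircuits are determined by $P$, because $V\cap V^\perp=0$. Ding's extension is
\[\varphi(P)=(B\cup U)\setminus W.\]

\subsection{New condition: jointly dissecting pairs}

\begin{definition}\label{joint}
Two distinct bases $B_1,B_2$ \emph{collide} if there are a vector $u\subseteq F$ and a covector $v\subseteq G$ such that
\[\ul u\cap\ul v=\emptyset\qquad\text{and}\qquad B_1\triangle B_2\subseteq\ul u\cup\ul v.\]
The pair $(\A,\A^*)$ is \emph{jointly dissecting} if no two bases collide.
\end{definition}

\begin{proposition}\label{compare}
Both atlases of a jointly dissecting pair are dissecting. If one atlas is dissecting and the other is triangulating, then the pair is jointly dissecting.
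\end{proposition}

The next construction gives pairs beyond those of \cite{D2}. Let $\M$ be represented by a real matrix with kernel $V$. We identify signed circuits and cocircuits with elements of $V$ and $V^\perp$, up to positive scalars. Fix a circuit $C$ and a cocircuit $D$ with $C\cap D\ne\emptyset$. Choose $w\in\R^E$ orthogonal to $C$ and to no other circuit, and $w^*\in\R^E$ orthogonal to $D$ and to no other cocircuit. Let $s$ be any function from the bases of $\M/C$ to the two signings of $C$. Let $s^*$ be any function from the bases of $\M\setminus D$ to the two signings of $D$.

For $e\notin B$, sign $C(B,e)$ by $s(B\setminus C)$ if it equals $C$, and otherwise so that its inner product with $w$ is positive. For $e\in B$, sign $C^*(B,e)$ in the same way, using $s^*(B\setminus D)$ and $w^*$. Let $f(B)_e$ be the resulting sign of $e$.

\begin{proposition}\label{family}
This pair of atlases is jointly dissecting. If neither $s$ nor $s^*$ is constant, then neither atlas is triangulating.
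\end{proposition}

\begin{example}
In $K_4$, let $C$ be a triangle and $D$ the set of edges at one of its vertices. Both $\M/C$ and $\M\setminus D$ have three bases. Each choice of $w,w^*$ therefore gives $(2^3-2)^2=36$ jointly dissecting pairs with no triangulating atlas.
\end{example}

\subsection{Bijections and jointly dissecting pairs}
Our first theorem is the sharp form of \cite[Theorems 1.8, 1.13, and 2.15]{D2}.

\begin{theorem}\label{regular}
A pair of atlases of a regular matroid is jointly dissecting if and only if
\[\overline f:\{\text{bases}\}\to\{\text{circuit-cocircuit reversal classes}\}\]
is bijective and $\varphi$ is tiling. In that case, $\varphi^{-1}$ sends the independent sets to a set of representatives of the circuit reversal classes, and the spanning sets to a set of representatives of the cocircuit reversal classes.
\end{theorem}

\begin{remark}
The tiling property is needed for the converse, because every bijection from bases to classes equals $\overline f$ for some $f$. For instance, take two parallel edges with signed circuits $\pm(+,-)$, and let $f(\{1\})=(+,-)$ and $f(\{2\})=(-,-)$. Then $\overline f$ is bijective, but the two bases collide.
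\end{remark}

The definition of $\varphi$ depends on regularity, so oriented matroids need a different extension. Fix a total order $<$ on $E$. An edge $e\notin B$ is \emph{externally active} if $e=\min C(B,e)$, and an edge $e\in B$ is \emph{internally active} if $e=\min C^*(B,e)$. By Crapo's theorem \cite{Cra}, each subset of $E$ has a unique expression
\[S=(B\cup X)\setminus X^*,\]
where $B$ is a basis, $X$ is a set of externally active edges, and $X^*$ is a set of internally active edges.

\begin{definition}\label{activity}
For $x\in X$, let $c_x$ be the signing of $C(B,x)$ that is opposite to $f(B)$ at $x$. Let $u$ be the composition of the $c_x$ in decreasing order of $x$. Define a covector $v$ in the same way from the fundamental cocircuits of the edges in $X^*$. Set
\[g_<(S)=u\circ v\circ f(B).\]
\end{definition}

The necessity of our condition does not depend on this formula. It uses only the following feature, which $g_<$ shares with $\varphi^{-1}$.

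\begin{definition}
Let $g$ map subsets to orientations. A \emph{witness} for $S$ is a signed circuit contained in $g(S)$ with support inside $S$, or a signed cocircuit contained in $g(S)$ with support outside $S$. We call $g$ \emph{adapted} if every set that is not a basis has a witness.
\end{definition}

\begin{theorem}\label{main}
For a pair of atlases of any oriented matroid, the following are equivalent.
\begin{enumerate}
\item The pair is jointly dissecting.
\item The map $g_<$ is tiling for every total order $<$.
\item The map $g_<$ is tiling for some total order $<$.
\item The map $f$ extends to an adapted tiling map.
\end{enumerate}
\end{theorem}

A \emph{circuit signature} $\sigma$ consists of one signing of each circuit. An orientation is \emph{$\sigma$-compatible} if all the signed circuits it contains belong to $\sigma$. The same terms apply to cocircuits.

\begin{corollary}\label{signature}
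Let $\M$ be an oriented matroid, with $\A$ triangulating and $\A^*$ dissecting. The signed circuits contained in members of $\A$ form a circuit signature $\sigma$, and $g_<$ restricts to a bijection from independent sets to $\sigma$-compatible orientations.

Dually, if $\A$ is dissecting and $\A^*$ is triangulating with signature $\sigma^*$, then $g_<$ restricts to a bijection from spanning sets to $\sigma^*$-compatible orientations. If both are triangulating, then $f$ is a bijection from bases to orientations compatible with both $\sigma$ and $\sigma^*$.
\end{corollary}

The last assertion recovers the bijections of \cite{BSY}; see Remark~\ref{BSY}.

\subsection{A torus and the two atlases}
Let $\M$ be represented by a real $r\times n$ matrix $M$ of rank $r$, and let the rows of $M^*$ form a basis of $V=\ker M$. Denote their columns by $M_e$ and $M_e^*$. For \emph{lengths} $a,b\in\R_{>0}^E$, let $\Lambda\subseteq\R^r\times\R^{n-r}$ be generated by the vectors $(a_eM_e,-b_eM_e^*)$. These $n$ vectors are independent, since a dependence $z$ would satisfy $\sum a_eb_ez_e^2=0$. So $\mathbb T_{a,b}=\R^n/\Lambda$ is a torus.

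For a basis $B$ and an orientation $O$, define the half-open parallelotope
\[\Pi(B,O)=\Big\{\Big(\sum_{e\in B}t_ea_eM_e,\ \sum_{e\notin B}t_eb_eM^*_e\Big):
\begin{array}{l}t_e\in(0,1]\text{ if }O_e=+\\ t_e\in[0,1)\text{ if }O_e=-\end{array}\Big\}.\]
We say that $(\A,\A^*)$ \emph{decomposes} $\mathbb T_{a,b}$ if the sets $\Pi(B,f(B))+z$, with $B$ a basis and $z\in\Lambda$, partition $\R^n$.

\begin{theorem}\label{torus}
\begin{enumerate}
\item A pair of atlases is jointly dissecting if and only if it decomposes $\mathbb T_{a,b}$ for all lengths $a,b$.
\item If $M$ is totally unimodular and the pair decomposes $\mathbb T_{\mathbf 1,\mathbf 1}$, then $\overline f$ is bijective.
\end{enumerate}
\end{theorem}

Hence the decompositions of the single space $\mathbb T_{\mathbf 1,\mathbf 1}$ induce bijections, among them all those of \cite[Theorem 1.8]{D2}. This is what \cite[Question 4]{D2} asks for, except that our polytope is a parallelepiped whose opposite facets are identified.

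\subsection{Related work}
The map $\varphi$ originates in \cite{D1}. The tiling property is the criterion of Szab\'o and Welzl \cite{SW} for the outmap of a unique sink orientation of a cube. Definition~\ref{activity} was suggested by the way G\"artner and Schurr \cite{GS} obtain such orientations from perturbed linear programs. Crapo's theorem also underlies the subset-orientation bijection of Gioan and Las Vergnas \cite{GLV}, which does not start from a prescribed map $f$.

The closed parallelotopes and their periodic tiling are due to McDonough \cite{McD}, for integer matrices in standard form and unit lengths. He assigns boundary points to tiles by means of a generic shifting vector. Theorem~\ref{torus} determines all the choices of half-open tiles that work for every length. Its proof uses staircases in the manner of Minty's monotone networks \cite{Min}. In a different direction, Baker, Ding, and Kim \cite{BDK} extend the bijections of \cite{BBY} to regular orthogonal matroids, which we do not consider.

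\subsection{Open questions}
We leave two questions open.

\noindent\textbf{Question 1.} For a regular matroid, is every pair that decomposes $\mathbb T_{\mathbf 1,\mathbf 1}$ jointly dissecting?

\noindent\textbf{Question 2.} Does Theorem~\ref{main} have an analogue for oriented orthogonal matroids?

\section{The proof of sufficiency}\label{sec-suff}

\subsection{Preliminaries}
We use the following facts from \cite[Chapter 3]{BLSWZ}, together with their duals.
\begin{itemize}
\item A vector is the union of the signed circuits it contains. If two vectors differ only by opposite signs on one edge, then replacing that entry by $0$ gives a vector.
\item The vectors of $\M/A$ are the restrictions of the vectors of $\M$. The vectors of $\M\setminus A$ are the vectors of $\M$ that vanish on $A$.
\item (\emph{Orthogonality.}) If the supports of a vector and a covector meet, then the two agree on one common edge and disagree on another.
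\item (\emph{Painting.}) If $e$ is one-way in a fourientation $K$, then exactly one of the following exists: a signed circuit through $e$ contained in $K$, or a signed cocircuit through $e$ with no arc in $K$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{compare}]
Let $B_1\ne B_2$. A signed cocircuit with no arc in $F$ avoids $B_1\cap B_2$. It meets $B_1$, so it meets $B_1\triangle B_2$, where $F$ is one-way. By painting, such a cocircuit exists if and only if no vector contained in $F$ covers $B_1\triangle B_2$. Thus $\A$ is dissecting if and only if there is no collision with $v=0$. Dually, $\A^*$ is dissecting if and only if there is none with $u=0$. Finally, a triangulating $\A$ forces $u=0$, and a triangulating $\A^*$ forces $v=0$.
\end{proof}

To produce a collision, it is enough to cover the smaller set
\[\Delta=\{e\in B_1\triangle B_2: O_1(e)\ne O_2(e)\}.\]

\begin{lemma}\label{enlarge}
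Let $B_1\ne B_2$. If a vector $u\subseteq F$ and a covector $v\subseteq G$ have disjoint supports that together cover $\Delta$, then $B_1$ and $B_2$ collide.
\end{lemma}
\begin{proof}
Choose such $u,v$ with $\ul u\cup\ul v$ maximal, and let $E_0=(B_1\triangle B_2)\setminus(\ul u\cup\ul v)$. On $E_0$ we have $O_1=O_2$, and hence $G=-F$. Let $I=B_1\cap B_2$ and $R=E\setminus(B_1\cup B_2)$. Let $K$ be bioriented on $\ul u\cup(I\setminus\ul v)$, unoriented on $\ul v\cup(R\setminus\ul u)$, and equal to $F$ on $E_0$.

Suppose $e\in E_0$, and apply painting to $K$. If a signed circuit $c\subseteq K$ passes through $e$, then $u\circ c$ lies in $F$ and avoids $\ul v$. If a signed cocircuit $d$ through $e$ has no arc in $K$, then $v\circ d$ lies in $G$ and avoids $\ul u$. Both contradict maximality, so $E_0=\emptyset$.
\end{proof}

The next lemma serves for both $g_<$ and $\varphi$. It allows $B_1=B_2$.

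\begin{lemma}\label{common}
For $i=1,2$, let $u_i$ be a vector and $v_i$ a covector, with disjoint supports $U_i$ and $W_i$. Put
\[S_i=(B_i\cup U_i)\setminus W_i,\qquad P_i=u_i\circ v_i\circ O_i,\]
and suppose that $P_1=P_2$ on $S_1\triangle S_2$. Then the following hold.
\begin{enumerate}
\item The sets $U=U_1\cup U_2$ and $W=W_1\cup W_2$ are disjoint and together cover $\Delta$.
\item We have $u_1=O_2$ on $U_1\setminus S_2$ and $v_1=O_2$ on $W_1\cap S_2$. The same holds with the indices exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U_1\cap W_2$ lies in $S_1\setminus S_2$, so $u_1=P_1=P_2=v_2$ on it. By orthogonality it is empty, and so is $U_2\cap W_1$. Outside $U\cup W$, the set $S_i$ coincides with $B_i$ and $P_i$ coincides with $O_i$. So no edge of $\Delta$ lies there, which proves (1).

An edge of $U_1\setminus S_2$ belongs to $S_1\triangle S_2$ and to neither $U_2$ nor $W_2$. Hence $u_1=P_1=P_2=O_2$ on it. The other assertions in (2) follow by duality and symmetry.
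\end{proof}

\subsection{Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem~\ref{main}}
In Definition~\ref{activity}, the sets $C(B,x)$ and $C^*(B,y)$ are disjoint for $x\in X$ and $y\in X^*$. Otherwise both would contain $x$ and $y$, giving $x<y<x$. Hence $\ul u\cap\ul v=\emptyset$ and $S=(B\cup\ul u)\setminus\ul v$. If $X\ne\emptyset$, then $c_{\max X}$ is a witness for $S$, and dually if $X^*\ne\emptyset$. So $g_<$ is an adapted extension of $f$, which proves $(3)\Rightarrow(4)$. The implication $(2)\Rightarrow(3)$ is trivial.

Now assume (1). Suppose that $S_1\neq S_2$ and that $g_<(S_1)=g_<(S_2)$ on $S_1\triangle S_2$. Attach the index $i$ to the objects in Definition~\ref{activity} for $S_i$, writing $c^i_x$ for the circuits. Lemma~\ref{common} applies. Since $u_1(x)=-O_1(x)$ for $x\in X_1$, part (2) of that lemma gives
\begin{equation}\label{inX}
x\in X_1,\quad x\notin B_2,\quad O_1(x)=O_2(x)\quad\Longrightarrow\quad x\in X_2.
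\end{equation}
If $B_1=B_2$, this shows $X_1\subseteq X_2$. Symmetry and duality then give $S_1=S_2$. Therefore $B_1\ne B_2$.

\smallskip
\noindent\textbf{Claim.} Each $e\in U\cap(B_1\triangle B_2)$ lies in a signed circuit that is contained in $F$ and supported in $U$.
\smallskip

Suppose not. By painting, some signed cocircuit $d$ through $e$ has no arc in $F$ over $U$. For $a\in U\cap\ul d$, this implies:
\begin{enumerate}
\item[(i)] if $a\in B_1$, then $a\notin B_2$ and $d_a=O_2(a)$;
\item[(ii)] if $a\notin B_1$ and $d_a=O_1(a)$, then $a\notin B_2$ and $O_2(a)=O_1(a)$.
\end{enumerate}
The situation is unchanged if we exchange the indices and replace $d$ by $-d$. Let $x$ be the largest edge such that, for some $i$, we have $x\in X_i$ and $C(B_i,x)$ meets $\ul d$. It exists because $e\in U\cap\ul d$. We may assume $i=1$.

Let $a\ne x$ lie in $C(B_1,x)\cap\ul d$. Then $a\in B_1$ and $a>x$. By (i) we have $a\notin B_2$, and by the maximality of $x$ we have $a\notin X_2$. So $a\notin S_2$. Again by maximality, no $c^1_{x'}$ with $x'>x$ passes through $a$. Lemma~\ref{common}(2) and (i) now give
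\[c^1_x(a)=u_1(a)=O_2(a)=d_a.\]
By orthogonality, $c_x^1$ and $d$ must be opposite at $x$. That is, $d_x=O_1(x)$.

By (ii), $x\notin B_2$ and $O_2(x)=O_1(x)$, so $x\in X_2$ by \eqref{inX}. The circuit $C(B_2,x)$ meets $\ul d$ at $x$. We may therefore repeat the previous paragraph with the indices exchanged, and obtain $-d_x=O_2(x)$. This contradiction proves the claim.

Composing the circuits from the claim gives a vector in $F$ that is supported in $U$ and covers $U\cap\Delta$. Dually, some covector in $G$ is supported in $W$ and covers $W\cap\Delta$. By Lemmas~\ref{common}(1) and~\ref{enlarge}, the bases $B_1$ and $B_2$ collide, contrary to (1). \qed

\subsection{Signatures}
\begin{proof}[Proof of Corollary~\ref{signature}]
Every circuit is fundamental for some basis, so at least one of its signings lies in $\sigma$. Both signings cannot lie in the same $\ov B$, because $B$ is independent. They cannot lie in different ones, because $\A$ is triangulating. So $\sigma$ is a signature.

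By Proposition~\ref{compare} and the implication just proved, $g_<$ is bijective. If $X\ne\emptyset$, then $S$ is dependent, and $g_<(S)$ contains $c_{\max X}$, whose opposite lies in $\ov B$. So $g_<(S)$ is not $\sigma$-compatible. If $X=\emptyset$, then $S$ is independent and $g_<(S)=v\circ f(B)$. By orthogonality, a signed circuit in this orientation avoids $\ul v$. It therefore lies in $f(B)\subseteq\ov B$ and belongs to $\sigma$.

The second assertion is dual to the first, and the third follows from the other two.
\end{proof}

\begin{remark}\label{BSY}
In \cite{BSY}, the signature $\sigma$ consists of the signed circuits that become positive at $h$ in a generic lifting by an element $h$, and $\ov B$ is read off from the fundamental circuits in $\sigma$. Sign the cocircuit $(E\setminus B)\cup\{h\}$ of the lifting so that it is negative at $h$. By orthogonality, it agrees with $\ov B$ on $E\setminus B$. By orthogonality again, every signed circuit in $\ov B$ belongs to $\sigma$. So the atlas is triangulating with signature $\sigma$. The dual statement holds for generic extensions, and Corollary~\ref{signature} applies.
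\end{remark}

\section{The proof of necessity}\label{sec-nec}

In this section we prove $(4)\Rightarrow(1)$ in Theorem~\ref{main}. We distribute a signed count of total at most $1$ among the subsets of $E$. Every subset will receive a nonnegative share, and two colliding bases would each receive at least $1$.

\subsection{Two counting lemmas}
A fourientation $K$ \emph{fits} a pair $(S,O)$ if its bioriented edges lie in $S$, its unoriented edges lie outside $S$, and its one-way edges agree with the orientation $O$.

\begin{lemma}\label{fit}
If $g$ is tiling, then every fourientation fits $(S,g(S))$ for exactly one $S$.
\end{lemma}
\begin{proof}
Let $A$ be the set of one-way edges and $T$ the set of bioriented edges. The map $A'\mapsto g(T\cup A')|_A$, from subsets of $A$ to orientations of $A$, is injective. Hence it is bijective.
\end{proof}

Call a set of edges \emph{totally cyclic} if it is the support of a nonnegative vector, and \emph{acyclic} if it contains no positive circuit. Write $\nu(Y)=|Y|-\rk(Y)$. The totally cyclic subsets of a set $A$ form an Eulerian lattice graded by $\nu$ \cite[Sections 4.1 and 4.3]{BLSWZ}. With brackets denoting truth values, it follows that
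\begin{equation}\label{euler1}
\sum_{Y\subseteq A\text{ totally cyclic}}(-1)^{\nu(Y)}=[A\text{ is acyclic}].
\end{equation}

\begin{lemma}\label{euler}
Let $X\subseteq T\subseteq E$. Suppose a signed circuit $c$ satisfies $c^+\subseteq X$ and $\emptyset\ne c^-\subseteq T\setminus X$. Then the sum of $(-1)^{\nu(Y)}$ over the totally cyclic sets $Y$ with $X\subseteq Y\subseteq T$ is zero.
\end{lemma}
\begin{proof}
Give a covector $y$ the weight $\omega(y)=(-1)^{\rk(E\setminus\ul y)}$. We first check that
\begin{equation}\label{euler2}
\sum_{y:\ A\subseteq y^+}\omega(y)=[A\text{ is acyclic}].
\end{equation}
For $A=E$ this follows from painting. Otherwise take $e\notin A$ and a covector $y'$ of the deletion of $e$. If the zero set of $y'$ spans $e$, then $y'$ extends only by $0$, with the same weight. If it does not, some cocircuit through $e$ avoids that zero set. Then $y'$ extends either by a single nonzero sign or by all of $+,-,0$. In every case the weights of the extensions add up to the weight of $y'$. So \eqref{euler2} follows by induction on $|E\setminus A|$.

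By inclusion-exclusion, \eqref{euler1}, and \eqref{euler2}, the sum in the lemma equals
\[\sum_{A\subseteq X}(-1)^{|A|}[T\setminus A\text{ is acyclic}]
=\sum_y\omega(y)\,[T\setminus X\subseteq y^+]\prod_{e\in X}\big([y_e=+]-1\big).\]
A covector with a nonzero term is positive on $T\setminus X$ and nonpositive on $X$. It disagrees with $c$ on $c^-$ and agrees with $c$ on no common edge. By orthogonality there is no such covector.
\end{proof}

\subsection{The totally cyclic case}
We use two properties of lexicographic extensions and their duals \cite[Section 7.2]{BLSWZ}.
\begin{enumerate}
\item[(L1)] If $J$ is independent, there is a single-element extension by an edge $q$ in which $J\cup\{q\}$ is a positive circuit. (For $J=\emptyset$, the edge $q$ is a loop.)
\item[(L2)] Take an ordered list of edges that meets every circuit, and attach a sign to each listed edge. There is an oriented matroid with one more edge $h$, not a loop, whose contraction by $h$ is the given one and whose signed circuits through $h$ are as follows. Each signed circuit $c$ of the given oriented matroid is extended by the sign $\eta c_e$ at $h$, where $e$ is the first listed edge in $\ul c$ and $\eta$ is the sign attached to $e$.
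\end{enumerate}

\begin{proposition}\label{key}
Let $\N$ be an oriented matroid whose ground set $E$ is totally cyclic. Let $g$ be a tiling map for which every dependent set has a witness. Then there are no two distinct independent sets $J_1,J_2$ such that $g(J_1)$ is positive outside $J_1$ and $g(J_2)$ is negative outside $J_2$.
\end{proposition}

\begin{proof}
Suppose that $J_1$ and $J_2$ exist.

\smallskip
\noindent\emph{Step 1: the objects to be counted.}
Let $m=\nu(E)$ and $[m]=\{1,\dots,m\}$. Choose totally cyclic sets $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_m=E$ with $\nu(Z_k)=k$. The \emph{level} of a circuit $C$ is the least $k$ with $C\subseteq Z_k$. A circuit $C$ of level $k$ contains all of $Z_k\setminus Z_{k-1}$. Indeed, $Z_{k-1}\cup C$ has nullity at least $k$, whereas every proper subset of $Z_k$ has smaller nullity.

For $Y\subseteq E$, let $\lambda(Y)$ be the set of levels of the positive circuits in $Y$. Then $\lambda(E)=[m]$. Also $\nu(Y)\ge|\lambda(Y)|$, because no circuit lies in a union of circuits of lower level.

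For $i=1,2$, let $\N_i$ be an extension given by (L1) for $J_i$. Let $\mathcal Y_i$ consist of the sets $Y\subseteq E$ such that $Y\cup\{q\}$ is totally cyclic in $\N_i$. It contains $J_i$ and $E$. Call $(Y_1,Y_2)\in\mathcal Y_1\times\mathcal Y_2$ \emph{full} if $\lambda(Y_1)\cup\lambda(Y_2)=[m]$, and give it the \emph{weight} $(-1)^{\nu(Y_1)+\nu(Y_2)-m}$. For $L\subseteq[m]$ and $X\subseteq T\subseteq E$, set
\[\beta_i^L(X,T)=\sum_{\substack{Y\in\mathcal Y_i,\ X\subseteq Y\subseteq T\\ \lambda(Y)\subseteq L}}(-1)^{\nu(Y)}.\]
By inclusion-exclusion, the full pairs with $X_i\subseteq Y_i\subseteq T_i$ for $i=1,2$ have total weight
\begin{equation}\label{product}
\sum_{L\subseteq[m]}(-1)^{|L|}\,\beta_1^L(X_1,T_1)\,\beta_2^L(X_2,T_2).
\end{equation}

\smallskip
\noindent\emph{Step 2: the factors in \eqref{product}.}
Choose $e_k\in Z_k\setminus Z_{k-1}$ for each $k$. For a signed circuit $c$ of $\N$ of level $k$, put $\epsilon_L(c)=c(e_k)$ if $k\in L$, and $\epsilon_L(c)=-c(e_k)$ otherwise. We claim the following.
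\begin{enumerate}
\item[(a)] If some signed circuit $c$ has $c^+\subseteq X$, $c^-\subseteq T\setminus X$, and $\epsilon_L(c)=-$, then $\beta_i^L(X,T)=0$.
\item[(b)] $\beta_i^\emptyset(\emptyset,E)\in\{0,1\}$.
\end{enumerate}

Apply (L2) to $\N_i$ and the list $q,e_m,\dots,e_1$. Attach the sign $+$ to $q$ and to the $e_k$ with $k\in L$, and the sign $-$ to the others. In the resulting oriented matroid $\widehat\N$, a signed circuit $c$ of $\N$ receives the sign $\epsilon_L(c)$ at $h$.

A totally cyclic set of $\widehat\N$ containing $q$ has the form $Y\cup\{q,h\}$ or $Y\cup\{q\}$, with $Y\in\mathcal Y_i$. Fix $Y\in\mathcal Y_i$, and let $x$ be the nonnegative vector of $\N_i$ with support $Y\cup\{q\}$. Some positive circuit in $x$ passes through $q$ and receives the sign $+$ at $h$. Composing it with any extension of $x$ shows that $(x,+)$ is a vector of $\widehat\N$. By elimination and composition, $(x,0)$ is then a vector if and only if $(x,-)$ is. The latter happens exactly when some positive circuit in $x$ receives the sign $-$, that is, when $\lambda(Y)\not\subseteq L$.

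In $\widehat\N$, the sets $Y\cup\{q,h\}$ and $Y\cup\{q\}$ have nullities $\nu(Y)+1$ and $\nu(Y)$. Their contributions cancel when $\lambda(Y)\not\subseteq L$, so
\[\beta_i^L(X,T)=-\sum_{\widehat Y}(-1)^{\nu(\widehat Y)},\]
where $\widehat Y$ runs over the totally cyclic sets of $\widehat\N$ with $X\cup\{q\}\subseteq\widehat Y\subseteq T\cup\{q,h\}$. Now (a) is Lemma~\ref{euler} for the signed circuit $(c,-)$. Moreover, $E\cup\{q,h\}$ is not acyclic, so \eqref{euler1} gives $\beta_i^\emptyset(\emptyset,E)=[E\cup\{h\}\text{ is acyclic}]$. This proves (b).

\smallskip
\noindent\emph{Step 3: the total weight is at most $1$.}
If $k\in L$, we may apply (a) to a negative circuit of level $k$, and get $\beta_i^L(\emptyset,E)=0$. So only $L=\emptyset$ contributes to \eqref{product} when $X_i=\emptyset$ and $T_i=E$. By (b), the total weight of all full pairs is at most $1$.

\smallskip
\noindent\emph{Step 4: the total weight is at least $2$.}
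Associate to a full pair the fourientation consisting of the negative arcs over $Y_1$ and the positive arcs over $Y_2$. It fits $(J,O)$ if and only if
\begin{equation}\label{fits}
J\cap O^-\subseteq Y_1\subseteq J\cup O^-\qquad\text{and}\qquad J\cap O^+\subseteq Y_2\subseteq J\cup O^+.
\end{equation}
Let $\Phi(J)$ be the total weight of the full pairs satisfying \eqref{fits} for $O=g(J)$. By Lemma~\ref{fit} and Step 3, we have $\sum_J\Phi(J)\le1$. Every $J$ falls under one of three cases.

Suppose $J$ has a circuit $c$ as a witness. Evaluate $\Phi(J)$ by \eqref{product}, with the bounds in \eqref{fits}. If $\epsilon_L(c)=-$, then (a) applied to $c$ shows that the factor $\beta_2^L$ vanishes. Otherwise (a) applied to $-c$ shows that the factor $\beta_1^L$ vanishes. Hence $\Phi(J)=0$.

Suppose $J$ has a cocircuit $d$ as a witness. Then \eqref{fits} forces $Y_1\cap\ul d\subseteq d^-$ and $Y_2\cap\ul d\subseteq d^+$. By orthogonality, no positive circuit in $Y_1$ or in $Y_2$ meets $\ul d$. For a full pair, however, these circuits cover every $Z_k\setminus Z_{k-1}$, and hence cover $E$. So no full pair satisfies \eqref{fits}, and $\Phi(J)=0$.

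Suppose $J$ is independent. Then \eqref{fits} forces $Y_1\cap Y_2\subseteq J$. For a full pair, submodularity of the rank gives
\[m\le\nu(Y_1)+\nu(Y_2)\le\nu(Y_1\cup Y_2)+\nu(Y_1\cap Y_2)\le m.\]
So every pair counted by $\Phi(J)$ has weight $+1$.

Thus $\Phi(J)\ge0$ for all $J$. The full pair $(J_1,E)$ is counted by $\Phi(J_1)$, and the full pair $(E,J_2)$ is counted by $\Phi(J_2)$. Hence $\sum_J\Phi(J)\ge2$, a contradiction.
\end{proof}

\subsection{Proof of $(4)\Rightarrow(1)$ in Theorem~\ref{main}}
Let $g$ be an adapted tiling extension of $f$. Suppose $B_1$ and $B_2$ collide by means of $u$ and $v$, with supports $U$ and $W$. Outside $U\cup W$ the two bases coincide. Let $I$ be the set of edges outside $U\cup W$ that lie in both bases, and $R$ the set of those that lie in neither. Then $I$ is independent and $R$ is coindependent. Put
\[\M'=\M/I\setminus R,\qquad \N=(\M'|U)\oplus((\M')^*|W).\]
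For $J\subseteq U\cup W$, let $S(J)=I\cup(J\triangle W)$, and let $g'(J)$ be the restriction of $g(S(J))$ to $U\cup W$. The map $g'$ is tiling.

If $S(J)$ is a basis of $\M$, then $J\triangle W$ is a basis of $\M'$. So $J\cap U$ is independent in $\M'$ and $J\cap W$ is coindependent in $\M'$. Hence $J$ is independent in $\N$.

Otherwise $S(J)$ has a witness, and by duality we may assume it is a circuit. Its restriction $c$ to $U\cup W$ is a nonzero vector of $\M'$ contained in $g'(J)$. If $\ul c\subseteq U$, then $c$ is a vector of $\N$ supported inside $J$. If not, then $c|_W$ is a nonzero vector of $\M'/U$, and hence a covector of $\N$, supported outside $J$. Either way, $J$ has a witness for $g'$ in $\N$.

Finally, $u\circ v$ is a vector of $\N$ with full support. Reorient so that it is positive. Let $J_1\neq J_2$ be the independent sets with $S(J_i)=B_i$. The complement of $J_i$ is $(U\setminus B_i)\cup(W\cap B_i)$. Since $u\subseteq F$ and $v\subseteq G$, the orientation $g'(J_1)$ is positive outside $J_1$, and $g'(J_2)$ is negative outside $J_2$. This contradicts Proposition~\ref{key}. \qed

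\section{Regular matroids and the new examples}\label{sec-reg}

\subsection{Proof of Theorem~\ref{regular}}
Suppose $\overline f$ is bijective and $\varphi$ is tiling. Then $\varphi^{-1}$ extends $f$. It is adapted, since any reversed circuit or cocircuit is a witness. By Theorem~\ref{main}, the pair is jointly dissecting.

Conversely, suppose the pair is jointly dissecting. If $B_1\ne B_2$ and $[O_1]=[O_2]$, then $O_1\cap(-O_2)$ is a disjoint union of signed circuits and cocircuits \cite[Lemma 2.7]{D2}. It lies in both $F$ and $G$ and covers $\Delta$, so Lemma~\ref{enlarge} gives a collision. Thus $\overline f$ is injective. It is bijective because bases and classes are equinumerous \cite{Gio}.

To see that $\varphi$ is tiling, we use the differences considered in the proof of \cite[Theorem 2.15]{D2}. Let $P_1,P_2$ be orientations that agree on $S_1\triangle S_2$, where $S_i=\varphi(P_i)$. It suffices to show $P_1=P_2$. Let $B_i$ be the basis with $[O_i]=[P_i]$. Let $u_i\in V$ and $v_i\in V^\perp$ be the restrictions of $P_i$ to the reversed circuits and the reversed cocircuits, viewed as $\{0,\pm1\}$-vectors. Lemma~\ref{common} applies. Put $u=u_2-u_1$ and $v=v_2-v_1$.

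Let $e\notin B_1$ and $u_e\ne0$. If $e\in U_1$, then $u_e$ has the sign $-u_1(e)=O_1(e)$. Otherwise $e\in U_2\setminus S_1$, and $u_e=u_2(e)=O_1(e)$ by Lemma~\ref{common}(2). Together with the symmetric statement for $B_2$, this shows that the sign vector of $u$ lies in $F$. Dually, the sign vector of $v$ lies in $G$.

The supports of $u$ and $v$ lie in the disjoint sets $U$ and $W$. They cover $\Delta$, because cancellation occurs only where $O_1=O_2$. By Lemma~\ref{enlarge}, we must have $B_1=B_2$. Then $F$ has no arc outside $B_1$, so $u=0$. Dually $v=0$, and therefore $P_1=P_2$.

It remains to check the specializations. The set $\varphi(P)$ is independent exactly when $P$ arises from some $f(B)$ by reversing cocircuits only. Every circuit reversal class contains such an orientation, obtained by undoing the reversed circuits. If two of them lie in one circuit reversal class, then they come from the same $B$, and their difference lies in $V\cap V^\perp=0$. The statement on spanning sets is dual. \qed

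\subsection{Proof of Proposition~\ref{family}}
Let $c\in V$ be a signed circuit contained in $\ov B$. It is a positive combination of the fundamental circuits $C(B,e)$ with $e\in\ul c\setminus B$, each signed according to $f(B)_e$. Hence $\langle w,c\rangle\ge0$. Equality holds only if $C$ is fundamental for $B$ and $c=s(B\setminus C)$.

Now let $c\subseteq F$. Applying this to $(c,B_1)$ and to $(-c,B_2)$ gives
\[c=s(B_1\setminus C)=-s(B_2\setminus C).\]
So a nonzero vector in $F$ has support $C$, and its existence implies $B_1\triangle B_2\not\subseteq C$. Dually, a nonzero covector in $G$ has support $D$, and its existence implies $B_1\triangle B_2\not\subseteq D$. A collision would therefore need both $\ul u=C$ and $\ul v=D$, but these sets meet.

If $s(B_1\setminus C)=-s(B_2\setminus C)$ for two bases having $C$ as a fundamental circuit, then $F$ contains a signing of $C$. Every basis of $\M/C$ has the form $B\setminus C$ for such a basis $B$. So $\A$ is not triangulating when $s$ is nonconstant, and the same argument applies to $\A^*$ and $s^*$. \qed

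\section{The torus}\label{sec-torus}

In this section we prove Theorem~\ref{torus}.

\subsection{Staircases}
For $e\in E$, let $\Gamma_e\subseteq\R^2$ be the increasing staircase made of the horizontal and vertical \emph{steps}
\[\{(ta_e,0):0\le t\le1\}+k(a_e,b_e),\qquad\{(0,-tb_e):0\le t\le1\}+k(a_e,b_e),\qquad k\in\mathbb Z.\]
Label the endpoint $t=1$ of a step by $+$ and the endpoint $t=0$ by $-$. The two steps at a corner give it the same label. Let $\Gamma=\prod_e\Gamma_e\subseteq\R^E\times\R^E$, and define $\pi(x,y)=(Mx,-M^*y)$. The kernel of $\pi$ is $V\times V^\perp$.

A point $\xi\in\Gamma$ determines a fourientation. The edge $e$ is bioriented if $\xi_e$ is interior to a horizontal step, unoriented if $\xi_e$ is interior to a vertical step, and otherwise oriented by the label of the corner $\xi_e$. Let $\Gamma(S,O)$ be the set of points whose fourientation fits $(S,O)$. It is a union of products of half-open steps, horizontal for $e\in S$ and vertical for $e\notin S$, each closed at the end labeled $O_e$. For a basis $B$, the map $\pi$ sends these products onto the translates of $\Pi(B,O)$ by $\Lambda$.

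\begin{lemma}\label{fiber}
For every $p\in\R^n$, the set $Q=\Gamma\cap\pi^{-1}(p)$ is a nonempty convex polytope, and its projection to each $\Gamma_e$ lies in one step.
\end{lemma}
\begin{proof}
Write $p=\pi(x^0,y^0)$. The staircase $\Gamma_e$ is the graph of the subdifferential of a convex function $\psi_e$ of superlinear growth. Let $x$ minimize $\sum_e\psi_e(x_e)-\langle y^0,x\rangle$ on $x^0+V$. The optimality condition gives $y\in y^0+V^\perp$ with $(x,y)\in\Gamma$. So $Q\ne\emptyset$.

Two points of $Q$ differ by some $(u,v)\in V\times V^\perp$. The products $u_ev_e$ are nonnegative and sum to zero, so they all vanish. Thus any two points in the projection of $Q$ to $\Gamma_e$ share a step. It follows that the whole projection lies in one step. Hence $Q$ is the intersection of a product of steps with an affine space.
\end{proof}

\subsection{Proof of Theorem~\ref{torus}}
(1) Suppose the pair is jointly dissecting. By Theorem~\ref{main}, $f$ has an adapted tiling extension $g$. Fix $p$ and $Q$ as in Lemma~\ref{fiber}. By Lemma~\ref{fit}, the sets $Q_S=Q\cap\Gamma(S,g(S))$ partition $Q$.

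Let $\chi$ be the additive Euler characteristic of polyhedral sets \cite[Chapter 4]{vdD}. It equals $1$ on a nonempty convex polytope. It equals $0$ on a set whose nonempty fibers under some linear projection are all half-open segments.

Suppose $S$ has a circuit as a witness, represented by $c\in V$. For $\xi\in Q_S$, the line $\xi+\tau(c,0)$ stays in $\pi^{-1}(p)$. Each $e\in\ul c$ confines it to a half-open horizontal step whose closed end lies in the direction of $c_e$. So the line meets $Q_S$ in a parameter interval $(\tau_0,\tau_1]$, and $\chi(Q_S)=0$. A cocircuit $d\in V^\perp$ is handled in the same way, with the direction $(0,-d)$.

Suppose $S=B$ is a basis, and let two points of $Q_B$ differ by $(u,v)$. For $e\notin B$, their $e$-th components share a step, and only one point of each horizontal step is allowed. So $u_e=0$. Then $u\in V$ is supported in $B$, whence $u=0$. Dually $v=0$. Thus $Q_B$ has at most one point.

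Since $\sum_S\chi(Q_S)=\chi(Q)=1$, exactly one $Q_B$ is nonempty, and it is a single point. This says that $p$ lies in exactly one of the sets $\Pi(B,f(B))+z$.

Conversely, suppose $B_1$ and $B_2$ collide, and represent the two sign vectors by $u\in V$ and $v\in V^\perp$. We choose lengths and points $\xi^i\in\Gamma(B_i,O_i)$ with $\xi^1-\xi^2=(u,-v)$, one edge at a time.
\begin{itemize}
\item If $u_e\ne0$, put $\xi^1_e$ and $\xi^2_e$ on one horizontal step, at parameters $t_1$ and $t_2$. Take $t_i\in(0,1)$ if $e\in B_i$, and take the endpoint labeled $O_i(e)$ otherwise. Because the sign vector of $u$ lies in $F$, we can arrange that $t_1-t_2$ has the sign of $u_e$. Set $a_e=u_e/(t_1-t_2)$.
\item If $v_e\ne0$, do the same on a vertical step, with the complements of the $B_i$ and with $G$. Set $b_e=v_e/(t_1-t_2)$.
\item Otherwise $e\notin B_1\triangle B_2$. Let $\xi^1_e=\xi^2_e$ be interior to a step, horizontal if $e\in B_1$ and vertical if not.
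\end{itemize}
Choose the remaining lengths arbitrarily. Then $\pi(\xi^1)=\pi(\xi^2)$, so the pair does not decompose $\mathbb T_{a,b}$.

(2) Let $t\in\{0,1\}^E$ be the indicator vector of $O^+$. The point of $\Pi(B,O)$ with parameters $t$ is congruent to $(Mt,0)$ modulo $\Lambda$. If $[O_1]=[O_2]$, then the two indicator vectors differ by $c+d$, for integer vectors $c\in V$ and $d\in V^\perp$. Since
\[(M(c+d),0)=(Md,-M^*d)\in\Lambda,\]
the set $\Pi(B_1,O_1)$ meets a translate of $\Pi(B_2,O_2)$. This forces $B_1=B_2$. So $\overline f$ is injective, and hence bijective by \cite{Gio}. \qed

\end{document}
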